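# A 2×2 matrix proof that Th(R) is not model complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah, Goldbring, Hart and Sherman proved that the theory of the hyperfinite II₁ factor $R$ is not model complete. We give a short direct proof. The map
$$(x_{mn})\longmapsto \big(\operatorname{diag}(x_{lm},x_{mn})\big)$$
embeds a double ultrapower of $R$ into a triple ultrapower of $M_2(R)\cong R$, and it changes the value of an explicit formula with one quantifier. The only estimate needed is an elementary norm bound for the generators of a free group, which we prove. The same argument gives the factor case of a later theorem of Farah, Jekel and Pi.

## 1. Introduction

We work in the continuous logic of tracial von Neumann algebras [FHS]. An *embedding* is a unital trace-preserving $*$-homomorphism. It is *elementary* if it preserves the values of all formulas. It is *existential* if it preserves the values of the formulas $\inf_{\bar w}\psi$ with $\psi$ quantifier-free, or equivalently of the formulas $\sup_{\bar w}\psi$. A theory is *model complete* if every embedding between its models is elementary.

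The main theorem of Farah, Goldbring, Hart and Sherman is the following.

**Theorem A** ([FGHS, Theorem 3.6]). *$\operatorname{Th}(R)$ is not model complete.*

It was later generalized by Farah, Jekel and Pi.

**Theorem B** ([FJP], factor case). *Let $M$ be a II₁ factor such that $M_2(M)$ embeds into an ultrapower of $M$. Then $\operatorname{Th}(M)$ is not model complete.*

### Previous proofs

Goldbring, Hart and Sinclair [GHS] obtained Theorem A assuming a positive answer to the Connes embedding problem. I know of two unconditional approaches.

The proof in [FGHS] is by contradiction. It rests on Jung's theorem [J] that a finitely generated $R^\omega$-embeddable II₁ factor is hyperfinite if all its embeddings into $R^\omega$ are unitarily conjugate. It also uses:

- the stability of embeddability under crossed products by $\mathbb Z$;
- homogeneous elementary extensions and saturation;
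- the existence of a separable nonhyperfinite model of $\operatorname{Th}(R)$;
- single generation of separable McDuff factors.

The account in the survey [GH2, Theorem 5.6] also rests on Jung's theorem.

The proof in [FJP] uses random matrices to construct two tuples whose one-quantifier types behave similarly, but only one of which has factorial commutant. It relies on Hastings's quantum expander theorem, concentration of measure on unitary groups, and a criterion for model completeness in terms of types.

### What is new

We write down a non-elementary embedding and check it directly.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. All limits below are taken along $\mathcal U$, and $\tau$ always denotes the normalized trace. For a tracial von Neumann algebra $M$, put
$$M^{[2]}=(M^{\mathcal U})^{\mathcal U},\qquad M^{[3]}=((M^{\mathcal U})^{\mathcal U})^{\mathcal U}.$$
A contraction in an ultrapower lifts to a sequence of contractions. Hence the elements of these two algebras are represented by bounded arrays $(x_{mn})$ and $(y_{lmn})$ in $M$, with
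$$\tau(x)=\lim_m\lim_n\tau(x_{mn}),\qquad \tau(y)=\lim_l\lim_m\lim_n\tau(y_{lmn}).$$
An array $x$ represents $0$ exactly when $\tau(x^*x)=0$.

For $25$-tuples $\bar x,\bar y$ of contractions, consider the formula
$$\varphi(\bar x,\bar y)=\sup_{\|w\|\le1}\ \operatorname{Re}\sum_{i=1}^{25}\tau(y_i\,w\,x_i^*\,w^*).$$

**Theorem C.** *For every II₁ factor $M$, the rule*
$$J(x)_{lmn}=\begin{pmatrix}x_{lm}&0\\0&x_{mn}\end{pmatrix}$$
*defines an embedding $J\colon M^{[2]}\to M_2(M)^{[3]}$. There are $25$-tuples $\bar a,\bar b$ of unitaries in $M^{[2]}$ such that*
$$\varphi(\bar a,\bar b)\le 10\ \text{ in }M^{[2]},\qquad \varphi(J\bar a,J\bar b)\ge \tfrac{25}{2}\ \text{ in }M_2(M)^{[3]}.$$
*In particular, $J$ is not existential.*

*Proof of Theorems A and B from Theorem C.* By Łoś's theorem, an ultrapower of a structure has the same theory as that structure. Since $M_2(R)\cong R$, both $R^{[2]}$ and $M_2(R)^{[3]}$ are models of $\operatorname{Th}(R)$. The embedding $J$ between them is not elementary, which proves Theorem A.

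For Theorem B, an embedding $M_2(M)\to M^{\mathcal V}$ induces an embedding $M_2(M)^{[3]}\to (M^{\mathcal V})^{[3]}$. An embedding cannot decrease $\varphi$. So composing with $J$ gives a non-elementary embedding $M^{[2]}\to(M^{\mathcal V})^{[3]}$ between models of $\operatorname{Th}(M)$. ∎

Łoś's theorem is the only model theory in this proof. Apart from $M_2(R)\cong R$, the only structural fact about II₁ factors that we use is that they contain every matrix algebra unitally.

The idea is to choose tuples $\bar u_n$ so that $\bar u_m$ and $\bar u_n$ cannot be matched well by any contraction when $m\ll n$. The map $J$ turns this pair into $\bar u_l\oplus\bar u_m$ and $\bar u_m\oplus \bar u_n$, which share a block.

### Credit for the ingredients

The two lemmas of Section 2 are classical in substance, and we prove both in full. The use of finite quotients to put a free group into a tracial ultraproduct goes back to Wassermann [W] and Connes [C]. The bound $2\sqrt k$ and its proof by projections are standard; see Haagerup and Pisier [HP].

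Direct sums of embeddings underlie Brown's convex structure [B], and the passage to $M_2(M)$ already appears in [FJP]. Gao and Jekel [GJ] compare two embeddings analogous to our $\bar a$ and $\bar b$, using $SL_3(\mathbb Z)$ and property (T), to obtain elementary embeddings with no completely positive lift.

The contribution of this note is the embedding $J$ with overlapping indices, and the observation that a single matrix unit shows that it is not existential.

## 2. Two lemmas on free groups

Let $F$ be the free group on $s_1,\dots,s_k$, and let $|g|$ denote word length.

**Lemma 1.** *Let $M$ be a II₁ factor. For each $n$ there is a homomorphism $\pi_n\colon F\to U(M)$ with finite image such that $\tau(\pi_n(g))=0$ whenever $0<|g|\le n$.*

*Proof.* Let $X=\{g\in F:|g|\le n\}$. For each $i$, extend the partially defined injection $x\mapsto s_ix$ of the finite set $X$ to a permutation of $X$. This defines a homomorphism $F\to\operatorname{Sym}(X)$ under which each $g\in X$ sends $e$ to $g$.

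Compose it with the left regular representation of the finite group $\operatorname{Sym}(X)$, in which every nontrivial element has trace $0$. Then embed the resulting matrix algebra unitally in $M$. ∎

**Lemma 2.** *Let $(P,\tau)$ be a tracial von Neumann algebra, and let $\pi\colon F\to U(P)$ be a homomorphism with $\tau(\pi(g))=0$ for all $g\ne e$. Let $c_1,\dots,c_k\in U(P)$ generate a finite group. Then for every contraction $w\in P$,*
$$\Big|\sum_{i=1}^k\tau\big(\pi(s_i)\,w\,c_i\,w^*\big)\Big|\le2\sqrt k .$$

*Proof.* Let $A\subseteq P$ be the C\*-algebra generated by $\pi(F)$. Since $\tau$ is faithful, $A$ acts faithfully by left multiplication on $H=L^2(A,\tau)$. This space has orthonormal basis $(\pi(g))_{g\in F}$.

Let $r_i$ be right multiplication by $c_i$ on $L^2(P)$. The $r_i$ generate a finite-dimensional C\*-algebra $B$. The algebraic tensor product $A\otimes B$ is a finite direct sum of matrix algebras over $A$, so it is already a C\*-algebra. It acts faithfully on $H\otimes L^2(P)$. Put $V_i=\pi(s_i)\otimes r_i$.

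Left and right multiplications commute, so $A\otimes B$ also has a $*$-representation on $L^2(P)$, in which $V_i$ acts by $\xi\mapsto\pi(s_i)\xi c_i$. The sum to be estimated is the coefficient of $\sum_iV_i$ at the vector $w$ in this representation. Representations of C\*-algebras are contractive and $\|w\|_2\le1$. It therefore suffices to show that $\|\sum_iV_i\|\le2\sqrt k$ on $H\otimes L^2(P)$.

Let $p_i$ be the projection onto the closed span of the vectors $\pi(g)\otimes\zeta$ for which the reduced word $g$ begins with $s_i$. Define $q_i$ in the same way using $s_i^{-1}$. The $p_i$ are mutually orthogonal, and so are the $q_i$. If $g$ does not begin with $s_i^{-1}$, then $s_ig$ begins with $s_i$. Hence
$$V_i=V_iq_i+p_iV_i(1-q_i).$$
For unit vectors $\xi,\eta$, the Cauchy–Schwarz inequality now gives
$$\Big|\sum_i\langle V_i\xi,\eta\rangle\Big|\le\sum_i\|q_i\xi\|+\sum_i\|p_i\eta\|\le2\sqrt k.\qquad ∎$$

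## 3. Proof of Theorem C

**Step 1: $J$ is an embedding.** On bounded arrays, $J$ is a unital $*$-homomorphism, and
$$\tau(J(x))=\tfrac12\lim_l\lim_m\tau(x_{lm})+\tfrac12\lim_m\lim_n\tau(x_{mn})=\tau(x).$$
Applying this to $x^*x$ shows that $J$ is well defined and injective on $M^{[2]}$.

**Step 2: the value of $\varphi$ before applying $J$.** Take $k=25$ and $\pi_n$ as in Lemma 1. Define unitaries $a_i,b_i\in M^{[2]}$ by
$$(a_i)_{mn}=\pi_m(s_i),\qquad (b_i)_{mn}=\pi_n(s_i).$$
Put $P=M^{\mathcal U}$, and regard $M$ as the subalgebra of constant sequences. Define $\pi\colon F\to U(P)$ by $\pi(g)=(\pi_n(g))_n$. By Lemma 1, $\tau(\pi(g))=0$ for all $g\neq e$. In $M^{[2]}=P^{\mathcal U}$, the element $a_i$ is the sequence $(\pi_m(s_i))_m$, and $b_i$ is the constant sequence $\pi(s_i)$.

Let $w\in P^{\mathcal U}$ be a contraction, represented by contractions $w_m\in P$. For each fixed $m$, the unitaries $c_i=\pi_m(s_i)^*$ generate a finite group, so Lemma 2 applies. Thus
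$$\operatorname{Re}\sum_i\tau(b_i\,w\,a_i^*\,w^*)=\lim_m\ \operatorname{Re}\sum_i\tau\big(\pi(s_i)\,w_m\,\pi_m(s_i)^*\,w_m^*\big)\le2\sqrt{25}=10 .$$
Therefore $\varphi(\bar a,\bar b)\le10$.

**Step 3: the value of $\varphi$ after applying $J$.** We have
$$J(a_i)_{lmn}=\begin{pmatrix}\pi_l(s_i)&0\\0&\pi_m(s_i)\end{pmatrix},\qquad J(b_i)_{lmn}=\begin{pmatrix}\pi_m(s_i)&0\\0&\pi_n(s_i)\end{pmatrix}.$$
Let $w$ be the constant array $\begin{pmatrix}0&1\\0&0\end{pmatrix}$. For every $i$,
$$J(b_i)\,w\,J(a_i)^*\,w^*=\begin{pmatrix}1&0\\0&0\end{pmatrix},$$
which has trace $\tfrac12$. Therefore $\varphi(J\bar a,J\bar b)\ge\tfrac{25}2$. ∎

This completes the proofs of Theorems A, B and C.

## 4. Consequences and scope

Nothing in this section is needed for the proofs above.

**Separable witnesses.** By the downward Löwenheim–Skolem theorem, there is a separable $N_0\preceq R^{[2]}$ containing $\bar a,\bar b$, and a separable $N_1\preceq M_2(R)^{[3]}$ containing $J(N_0)$. Then $J\colon N_0\to N_1$ is a non-existential embedding between separable models of $\operatorname{Th}(R)$.

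**No model companion** ([FGHS, Corollary 3.7]). *The existentially closed models of $\operatorname{Th}_\forall(R)$ do not form an axiomatizable class.*

By Theorem C, the algebra $R^{[2]}\equiv R$ is not existentially closed. So it suffices to show that $R$ is. This is [FGHS, Lemma 2.1], and we recall the argument.

Suppose that $R\subseteq Q$ and that $j\colon Q\to R^{\mathcal V}$ is an embedding. Let $\bar c$ be a tuple in a unital matrix subalgebra of $R$. Any two unital embeddings of a matrix algebra into a II₁ factor are unitarily conjugate, so $j(\bar c)$ is conjugate to the diagonal image of $\bar c$. For every inf-formula $\psi$, Łoś's theorem then gives
$$\psi^R(\bar c)\ge\psi^Q(\bar c)\ge\psi^{R^{\mathcal V}}(j\bar c)=\psi^R(\bar c).$$
Such tuples are $\|\cdot\|_2$-dense in each ball of $R$, so $\psi^R=\psi^Q$ on all tuples from $R$.

**Moments do not control unitary orbits uniformly.** The last corollary of Section 3 of [FGHS] is proved there using the continuum hypothesis and an absoluteness argument. We obtain it directly, with explicit constants:

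*For every $d$ there are $25$-tuples $\bar u,\bar v$ of unitaries in $R$ with the same moments of order at most $d$, such that $\max_i\|v_i-wu_iw^*\|_2>1$ for every unitary $w\in R$.*

Take $M=R$ and put $\bar u_n=(\pi_n(s_i))_{i\le25}$. By Łoś's theorem and Step 2,
$$\lim_m\lim_n\varphi^R(\bar u_m,\bar u_n)\le10.$$
Choose $m,n\ge d$ with $\varphi^R(\bar u_m,\bar u_n)<12$, and set $\bar u=\bar u_m$ and $\bar v=\bar u_n$. Their moments of order at most $d$ agree by Lemma 1. For every unitary $w\in R$,
$$\sum_{i=1}^{25}\|v_i-wu_iw^*\|_2^2\ \ge\ 50-2\varphi^R(\bar u,\bar v)\ >\ 26,$$
so some term exceeds $1$.

**Scope.** We do not remove the hypothesis on $M_2(M)$ in Theorem B, and we do not treat the extension to direct integrals in [FJP]. The results of [FGHS] on amalgamation and forcing are separate from Theorem A and are not considered here. In particular, we do not use the assertion there that $R$ is infinitely generic, whose proof was later found to be flawed (see [GH1, Introduction]).
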